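\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\Rn{\mathbb R^n}
\def\Cw{C_{p',\infty}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\numberwithin{equation}{section}

\begin{document}

\title[When are bump conditions necessary?]
{When are bump conditions necessary for the two-weighted maximal inequality?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25, 42B35}
\keywords{Bump condition, two-weighted inequality, maximal operator, $C_p$ condition}

\begin{abstract}
Slav\'ikov\'a gave a couple of weights $(w,\sigma)$ which satisfies the two-weighted maximal inequality but none of the bump conditions of P\'erez and of P\'erez and Rela. We determine all $\sigma$ for which an Orlicz bump is necessary whatever $w$ is, and we do the same for P\'erez's condition with rearrangement-invariant spaces. For non-integrable $\sigma$ the answer is a weak-type form of Muckenhoupt's $C_{p'}$ condition, which holds exactly when the two-weighted $A_p$ condition is already sufficient. This description extends to the P\'erez--Rela condition with rearrangement-invariant spaces if and only if $p\le2$.
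\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $M$ be the Hardy--Littlewood maximal operator on $\Rn$,
$$
Mf(x)=\sup_{Q\ni x}\av{|f|}{Q},\qquad \av fQ=\frac1{|Q|}\int_Qf,
$$
where $Q$ runs over closed cubes with sides parallel to the axes. Fix $1<p<\infty$ and a locally integrable $\sigma\ge0$ which is not zero a.e. We call a measurable $w\ge0$ \emph{admissible} if
\begin{equation}\label{E:M}
\int_{\Rn}M(f\sigma)^pw\le C\int_{\Rn}f^p\sigma\qquad\text{for all } f\ge0,
\end{equation}
and we denote the best constant by $N(w)$. For positive $\sigma$ this means that $M$ maps $L^p(\sigma^{1-p})$ into $L^p(w)$.

Every admissible weight satisfies Muckenhoupt's condition \cite{M1}
\begin{equation}\label{E:ap}
\sup_Q\av wQ\av\sigma Q^{p-1}<\infty,
\end{equation}
but the converse fails. Sawyer \cite{Sa} characterized \eqref{E:M} by testing it on the functions $\chi_Q$. Sufficient conditions resembling \eqref{E:ap} go back to Neugebauer \cite{N}. In the form due to P\'erez \cite{P}, one takes a Banach function space $X$ over $\Rn$ with associate space $X'$ (see \cite{BS}) and puts
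$$
\|f\|_{X,Q}=\|(f\chi_Q)(\ell(Q)\,\cdot)\|_X,\qquad M_Xf(x)=\sup_{Q\ni x}\|f\|_{X,Q},
$$
where $\ell(Q)$ is the sidelength. The \emph{bump condition}
\begin{equation}\label{E:bump}
\sup_Q\av wQ\|\sigma^{1/p'}\|_{X,Q}^p<\infty
\end{equation}
implies \eqref{E:M} provided that
\begin{equation}\label{E:P}
M_{X'}\text{ is bounded on }L^p(\Rn).
\end{equation}
If $X'$ is the Orlicz space of a Young function $\Psi$, then \eqref{E:P} follows from the $B_p$ condition $\int^\infty\Psi(t)t^{-p-1}\,dt<\infty$; see \cite{P,LL}. P\'erez and Rela \cite{PR} showed that \eqref{E:P} can be relaxed to
\begin{equation}\label{E:PR}
\int_Q\big(M_{X'}(\sigma^{1/p}\chi_Q)\big)^p\le C\sigma(Q)\qquad\text{for all }Q.
\end{equation}
They treated Orlicz spaces, and the extension to general $X$ is noted in \cite{Sl}.

Slav\'ikov\'a \cite{Sl} asked whether every admissible $w$ satisfies \eqref{E:bump} for some $X$ obeying \eqref{E:PR}. She observed that this is so when $\sigma\in A_\infty$, and she found a counterexample with
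\begin{equation}\label{E:Sl}
\sigma(x)=|x|^{-n}\big(1+\log_+(1/|x|)\big)^{-p'}.
\end{equation}
Here and below $|x|$ is the maximum norm. Another example in which Orlicz bumps fail, for $p=2$, was given by Kakaroumpas \cite{K}. These results leave the following problem open.

\begin{question}\label{Q}
For which $\sigma$ does every admissible $w$ satisfy a bump condition?
\end{question}

The answer involves the quantity
$$
T(Q)=\sup_{R\supset Q}\Big(\frac{|Q|}{|R|}\Big)^{p'-1}\av\sigma R,
$$
the supremum being over cubes. If $T$ is infinite on one cube, then it is infinite on all cubes and only $w=0$ satisfies \eqref{E:ap}. We exclude this case throughout. We write $\sigma\in\Cw$ if there are $\theta>1$ and $C$ such that
\begin{equation}\label{E:RH}
\av{\sigma^\theta}{Q}^{1/\theta}\le C\,T(Q)
\end{equation}
for all cubes $Q$. Note that $|Q|T(Q)\approx\|M\chi_Q\|_{L^{p',\infty}(\sigma)}^{p'}$. Replacing the weak norm by the strong one gives the class $C_{p'}$ of Muckenhoupt \cite{M2}; see \cite{C} for its reverse H\"older inequality and \cite{LO} for the recent solution of the $C_p$ conjecture. Summing a geometric series shows that $A_\infty\subset C_q\subset\Cw\subset C_{p'}$ for $q>p'$. The indicator of a half-space lies in $\Cw\setminus A_\infty$.

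We begin with conditions that do not depend on $w$.

\begin{theorem}\label{T:one}
The following are equivalent.
\begin{itemize}
\item[(i)] $\sigma\in\Cw$.
\item[(ii)] For some $\theta>1$, all admissible $w$ satisfy \eqref{E:bump} with $X=L^{\theta p'}$.
\item[(iii)] For some Banach function space $X$ obeying \eqref{E:PR}, all admissible $w$ satisfy \eqref{E:bump}.
\item[(iv)] There are numbers $b(Q)\ge0$ such that $w$ is admissible if and only if $\sup_Qb(Q)\av wQ<\infty$.
\item[(v)] Every $w$ satisfying \eqref{E:ap} is admissible.
\end{itemize}
\end{theorem}

Our main results allow $X$ to depend on $w$, as in \cite{Sl}. We abbreviate ``rearrangement-invariant Banach function space'' to ``r.i.\ space'', and we call a cube \emph{local} if $4\ell(Q)\le1+\operatorname{dist}(0,Q)$.

\begin{theorem}\label{T:main}
The following are equivalent.
\begin{itemize}
\item[(i)] Every admissible $w$ satisfies \eqref{E:bump} for some Orlicz space obeying \eqref{E:P}.
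\item[(ii)] Every admissible $w$ satisfies \eqref{E:bump} for some r.i.\ space obeying \eqref{E:P}.
\item[(iii)] Every admissible $w$ satisfies \eqref{E:bump} for some Orlicz space obeying \eqref{E:PR}.
\item[(iv)] Either $\sigma\in\Cw$, or $\sigma^{1/p'}$ belongs to the Lorentz space $L^{p',1}(\Rn)$ and \eqref{E:RH} holds, for some $\theta>1$ and $C$, on all local cubes.
\end{itemize}
\end{theorem}

The second alternative in (iv) forces $\sigma\in L^1$; an example is $\chi_{[0,1]^n}$. Thus, for $\sigma\notin L^1$, these bumps are necessary only when \eqref{E:ap} needs no bump at all. We next combine the weaker hypothesis \eqref{E:PR} with more general spaces.

\begin{theorem}\label{T:PR}
Let $\sigma\notin L^1(\Rn)$.
\begin{itemize}
\item[(a)] Let $p\le2$. Every admissible $w$ satisfies \eqref{E:bump} for some r.i.\ space obeying \eqref{E:PR} if and only if $\sigma\in\Cw$.
\item[(b)] Let $\sigma$ be a nonincreasing function of $|x|$, and suppose that $p\le2$ or that $|x|^n\sigma(x)$ is nondecreasing in $|x|$. Every admissible $w$ satisfies \eqref{E:bump} for some Banach function space obeying \eqref{E:PR} if and only if $\sigma\in A_\infty$.
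\end{itemize}
\end{theorem}

Part (b) is a converse to the observation from \cite{Sl}. It covers \eqref{E:Sl} for every $p$, since that weight is comparable to $|x|^{-n}(p'+\log_+(1/|x|))^{-p'}$. Neither the restriction $p\le2$ nor rearrangement invariance can be removed from (a).

\begin{theorem}\label{T:sharp}
\begin{itemize}
\item[(a)] If $p>2$, there is a nonincreasing function $\sigma\ge1$ of $|x|$, not in $\Cw$, such that every admissible $w$ satisfies \eqref{E:bump} for some r.i.\ space obeying \eqref{E:PR}.
\item[(b)] For every $p$ there is $\sigma\ge1$, not in $\Cw$, such that every admissible $w$ satisfies \eqref{E:bump} for some Banach function space obeying \eqref{E:PR}.
\end{itemize}
\end{theorem}

\begin{remark}
The weight in Theorem~\ref{T:sharp}(b) is a translate of a nonincreasing function of $|x|$. By Theorem~\ref{T:PR}(b), the answer to Question~\ref{Q} for arbitrary spaces is therefore not translation invariant when $p\le2$. We do not describe all $\sigma$ in that generality. Nor do we do so for r.i.\ spaces under \eqref{E:PR} when $p>2$ or $\sigma\in L^1$.
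\end{remark}

\section{Proof of Theorem~\ref{T:one}}

The constants $c,C$ depend only on $n$ and $p$, unless they come from a hypothesis on $\sigma$, $w$ or $X$. Dyadic subcubes of a cube are taken half-open, and null sets are ignored.

If a cube $R$ meets $Q$ and $|R|\ge|Q|$, then $Q\subset3R$, so
\begin{equation}\label{E:T}
\av\sigma R\le C(|R|/|Q|)^{p'-1}T(Q).
\end{equation}
Similarly, $T$ takes comparable values on intersecting cubes of comparable size. In particular $\sigma(5Q)\le C|Q|T(Q)$. Since $(p'-1)(p-1)=1$,
\begin{equation}\label{E:apT}
\sup_Q\av wQT(Q)^{p-1}=\sup_Q\av wQ\av\sigma Q^{p-1}\le N(w).
\end{equation}
By \eqref{E:T} and H\"older's inequality,
\begin{equation}\label{E:tail}
M(f\sigma\chi_{\Rn\setminus3Q})^p\le C|Q|^{-1}T(Q)^{p-1}\int f^p\sigma\qquad\text{on }Q.
\end{equation}
For any weight $\rho$, Marcinkiewicz interpolation between $L^1(\rho)\to L^{1,\infty}$ and $L^\infty(\rho)\to L^\infty$ gives
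\begin{equation}\label{E:int}
\int_{\{M\rho\le\lambda\}}M(f\rho)^p\le C\lambda^{p-1}\int f^p\rho.
\end{equation}

\begin{lemma}\label{L:cube}
For every cube $Q$ there is $w$ with $N(w)\le C$ and $\av wQ\ge\frac12T(Q)^{1-p}$.
\end{lemma}

\begin{proof}
For large $C$, the set $E=\{x\in Q:M(\sigma\chi_{3Q})\le CT(Q)\}$ fills half of $Q$. Take $w=T(Q)^{1-p}\chi_E$ and apply \eqref{E:tail} and \eqref{E:int}.
\end{proof}

Let $C_0$ be a large constant and $\lambda\ge C_0T(Q)$. Denote by $\mathcal P_\lambda(Q)$ the family of maximal dyadic subcubes $P$ of $Q$ with $T(P)>\lambda$. They cover $Q\cap\{\sigma>\lambda\}$ and satisfy $T(P)\le C\lambda$. By \eqref{E:T}, a cube $R\supset P$ which witnesses $T(P)>\lambda$ has $|R|<|Q|$. Hence $P\subset\{M(\sigma\chi_{3Q})>\lambda\}$, and
\begin{equation}\label{E:stop}
\lambda\sum_{P\in\mathcal P_\lambda(Q)}|P|\le C\sigma(3Q\cap\{\sigma>\lambda/2\})\le C|Q|T(Q).
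\end{equation}
If $R$ meets $P$ and $|R|\ge|P|$, then $\av{\sigma\chi_{3Q}}R\le C\lambda$, by comparison with $P$ or with one of its ancestors in $Q$. The weak type inequality for $\sigma\chi_{3P}$ therefore yields a constant $C_1$ with
\begin{equation}\label{E:quarter}
|\{x\in P:M(\sigma\chi_{3Q})>C_1\lambda\}|\le|P|/4.
\end{equation}

The next lemma is a self-improvement argument in the spirit of Gehring \cite{G}.

\begin{lemma}\label{L:conc}
Let $\mathcal Q$ be the family of all cubes or of all local cubes. If there are no $\theta>1$ and $C$ for which \eqref{E:RH} holds on $\mathcal Q$, then for every $t\ge1$ there is $Q\in\mathcal Q$ with
\begin{equation}\label{E:conc}
\sigma(Q\cap\{\sigma>tT(Q)\})\ge c_0|Q|T(Q),\qquad c_0=c_0(n,p)>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(t)\le1$ be the supremum over $\mathcal Q$ of $\sigma(Q\cap\{\sigma>tT(Q)\})/(|Q|T(Q))$. If $Q\in\mathcal Q$, then its subcubes are in $\mathcal Q$, and $3Q$ is a union of $6^n$ cubes from $\mathcal Q$ of side $\ell(Q)/2$. Let $s\ge1$, $t\ge C_0$ and $\lambda=tT(Q)$. By \eqref{E:stop},
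$$
\sigma(Q\cap\{\sigma>Cs\lambda\})\le C\Phi(s)\lambda\sum_{P\in\mathcal P_\lambda(Q)}|P|\le C\Phi(s)\,\sigma(3Q\cap\{\sigma>\lambda/2\}).
$$
Thus $\Phi(C_2st)\le C_2\Phi(s)\Phi(t/C_2)$. If $\Phi(s)\le c_0:=1/(2C_2)$ for some $s$, iteration gives $\Phi(t)\le Ct^{-\delta}$ with $\delta>0$. Integrating this bound gives \eqref{E:RH} for $1<\theta<1+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:one}]
The implication (i)$\Rightarrow$(ii) follows from \eqref{E:apT}. Since $L^{\theta p'}$ obeys \eqref{E:P}, (ii) implies (iii). The sufficiency theorem quoted in the introduction gives (iii)$\Rightarrow$(iv) with $b(Q)=\|\sigma^{1/p'}\|_{X,Q}^p$, which is finite by Lemma~\ref{L:cube}.

Assume (iv). Suppose that $b(Q_j)\ge4^jT(Q_j)^{p-1}$ for a sequence of cubes, and let $w_j$ be the corresponding weights from Lemma~\ref{L:cube}. Then $\sum2^{-j}w_j$ is admissible and violates (iv). Hence $b\le CT^{p-1}$, and (v) follows from \eqref{E:apT}.

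Finally, suppose that (i) fails. For $Q$ as in \eqref{E:conc}, put
$$
u=\chi_Q\big(T(Q)+M(\sigma\chi_{3Q})\big)^{1-p}.
$$
Then $\av uR\av\sigma R^{p-1}\le C$ for all $R$. Indeed, if $|R|\le|Q|$ then $u\le\av\sigma R^{1-p}$ on $R$, and otherwise \eqref{E:T} applies. On the other hand, Stein's reverse weak type inequality \cite{St} gives
$$
\int M(\sigma\chi_{3Q})^pu\ge c\int_{T(Q)}^{tT(Q)}\sigma(Q\cap\{\sigma>\lambda\})\frac{d\lambda}\lambda\ge c\,\sigma(3Q)\log t.
$$
Choose such weights $u_j$ with $N(u_j)\ge4^j$. Then $\sum2^{-j}u_j$ satisfies \eqref{E:ap} and is not admissible.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

We write $g_R^*(t)=(g\chi_R)^*(t|R|)$ for $0<t<1$. An r.i.\ norm of a function on $(0,1)$ means the norm of an equimeasurable function on $\Rn$. Thus $\|g\|_{X,R}=\|g_R^*\|_X$ for r.i.\ $X$, and $\|g\|_{X,R}\le(|R'|/|R|)\|g\|_{X,R'}$ if $R\subset R'$. Let $B(\tau)$ be the cube of volume $\tau$ centered at $0$, and put $V(x)=(2|x|)^n$.

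Since $X$ may now depend on $w$, we can no longer afford the coefficients $2^{-j}$ used above. The next lemma removes them. It assumes that
\begin{equation}\label{E:H}
\sigma\notin L^1\cup\Cw,\quad\text{or \eqref{E:RH} fails on local cubes for all $\theta>1$ and $C$.}
\end{equation}

\begin{lemma}\label{L:glue}
Assume \eqref{E:H}. For all large $j$ there are a cube $S_j$, a set $H_j\subset S_j$, a number $\lambda_j>0$, and families $\mathcal G_{j,s}$, $0\le s\le j$, of disjoint subcubes of $S_j$, with $\mathcal G_{j,0}=\{S_j\}$, such that:
\begin{itemize}
\item[(a)] $\sigma$ is bounded on $H_j$, $\sigma>4^j\lambda_j$ on $H_j$, and $\sigma(H_j)\ge c\lambda_j|S_j|$;
\item[(b)] the cubes $P\in\mathcal G_{j,s}$ cover $H_j$, satisfy $T(P)\le C2^s\lambda_j$, and have total measure at most $C_32^{-s}|S_j|$;
\item[(c)] for every choice of $s_j\in\{0,\dots,j\}$ there is an admissible $w$ with $\av wP\ge\frac12(2^{s_j}\lambda_j)^{1-p}$ for all $j$ and all $P\in\mathcal G_{j,s_j}$.
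\end{itemize}
\end{lemma}

\begin{proof}
Take cubes $Q_j$ satisfying \eqref{E:conc} with $t=8^j$; in the second case of \eqref{E:H} take them local. Put $m_j=|Q_j|T(Q_j)\approx\sigma(5Q_j)$. We claim that, after passing to a subsequence, there are disjoint sets $D_j\subset3Q_j$ with
$$
\sigma(3Q_j\setminus D_j)\le4^{-j}m_j.
$$
If a subsequence of $m_j$ tends to $0$ or $\infty$, make it sufficiently lacunary and remove from $3Q_j$ all $3Q_i$ with $m_i<m_j$. Otherwise $m_j$ stays between two positive constants. Suppose that infinitely many $3Q_j$ meet a fixed bounded set. The sets in \eqref{E:conc} have measure at most $8^{-j}|Q_j|$ and $\sigma$-measure bounded below. By local integrability, the sidelengths of these cubes tend to infinity. They are then eventually not local, and the cubes $5Q_j$ exhaust $\Rn$, so $\sigma\in L^1$. This is impossible in either case of \eqref{E:H}. Hence a subsequence of the $3Q_j$ is disjoint, and the claim follows.

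Put $\lambda_j=2^jT(Q_j)$. For $\lambda=2^s\lambda_j$ let $w_{j,s}=\lambda^{1-p}\chi_{E_{j,s}}$, where
$$
E_{j,s}=\{x\in Q_j:M(\sigma\chi_{3Q_j})\le C_1\lambda,\ M(\sigma\chi_{3Q_j\setminus D_j})\le2^{-j}\lambda\}.
$$
Split $f$ into its parts on $D_j$, on $3Q_j\setminus D_j$ and outside $3Q_j$. Then \eqref{E:int} and \eqref{E:tail} give
$$
\int M(f\sigma)^pw_{j,s}\le C\int_{D_j}f^p\sigma+C2^{-j(p-1)}\int f^p\sigma.
$$
So $\sum_jw_{j,s_j}$ is admissible for every choice of $s_j$.

Call $P\in\mathcal P_\lambda(Q_j)$ \emph{full} if $|E_{j,s}\cap P|\ge|P|/2$. By \eqref{E:quarter} and the weak type inequality, the remaining cubes have total measure at most $C2^{-j}m_j/\lambda$. Their $\sigma$-measure is thus at most $C2^{-j}m_j$. Remove them, for all $0\le s\le j$, from $Q_j\cap\{\sigma>4^j\lambda_j\}$, and also remove the set where $\sigma$ exceeds a sufficiently large number. For large $j$, what remains is a set $H$ with $\sigma(H)\ge cm_j$. By \eqref{E:stop}, some $S_j\in\mathcal P_{\lambda_j}(Q_j)$, necessarily full, has $\sigma(H\cap S_j)\ge c\lambda_j|S_j|$.

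Let $H_j=H\cap S_j$, and let $\mathcal G_{j,s}$ consist of the full cubes of $\mathcal P_{2^s\lambda_j}(Q_j)$ contained in $S_j$. The bound on their total measure is \eqref{E:stop} for $S_j$ if $2^s\lambda_j\ge C_0T(S_j)$, and it is trivial otherwise. The other assertions hold by construction.
\end{proof}

For $P\in\mathcal G_{j,s}$ define
$$
f_P=\Big(\frac{(\sigma\chi_{H_j})^*_P}{2^s\lambda_j}\Big)^{1/p'},\qquad f_j=f_{S_j},\qquad I_j=\int_0^1f_j(t)t^{-1/p}\,dt,
$$
and put $g_j=(\sigma/\lambda_j)^{1/p}\chi_{H_j}$. Then $\int f_j^{p'}=\av{g_j^p}{S_j}\approx1$, and $f_j$ vanishes for $t>C4^{-j}$.

Suppose that the weight in (c) satisfies \eqref{E:bump} with an r.i.\ space $X$. Then $\|f_P\|_X\le C$ for $P\in\mathcal G_{j,s_j}$. For these $P$, and for all $g$ and $R$, we get
\begin{equation}\label{E:holder}
\int_0^1f_Pg_R^*\le C\|g\|_{X',R}.
\end{equation}
We shall use \eqref{E:PR} only in the weaker form
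\begin{equation}\label{E:wPR}
\int_Q\big(M_{X'}(\sigma^{1/p}\chi_Q)\big)^p\le C|Q|T(Q),
\end{equation}
which implies
\begin{equation}\label{E:test}
\int_{S_l}(M_{X'}g_l)^p\le C|S_l|\qquad\text{for all }l.
\end{equation}

\begin{proposition}\label{P:easy}
Assume \eqref{E:H}, and let $w$ be the weight from Lemma~\ref{L:glue} with all $s_j=0$. No r.i.\ space $X$ satisfies \eqref{E:bump}, \eqref{E:wPR} and
\begin{equation}\label{E:power}
\|t^{-1/p}\chi_{(0,1)}\|_{X'}<\infty.
\end{equation}
If $\liminf I_j<\infty$, no r.i.\ space satisfies even \eqref{E:bump} and \eqref{E:wPR}.
\end{proposition}

\begin{proof}
Conditions \eqref{E:bump} and \eqref{E:power} make $I_j$ bounded, so it suffices to prove the second assertion. We have
$$
c\le\int f_j^{p'}\le I_j\sup_t\big(t^{1/p'}f_j(t)\big)^{p'-1}.
$$
Along a subsequence there are therefore points $t_j$, each at most half the previous one, with $f_j(t_j)\ge ct_j^{-1/p'}$. Let $j<l$ belong to this subsequence. Then $g_l\ge ct_l^{-1/p}$ on a set $E\subset S_l$ of measure $t_l|S_l|$. The maximal dyadic cubes $R\subset S_l$ with $|E\cap R|>t_j|R|$ have total measure at least $2^{-n}(t_l/t_j)|S_l|$. On them $M_{X'}g_l\ge c(t_j/t_l)^{1/p}$, by \eqref{E:holder}. These levels are geometrically separated, so each $j<l$ contributes $c|S_l|$ to the left side of \eqref{E:test}. For large $l$ this is a contradiction.
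\end{proof}

The first part of the next lemma adapts the argument of \cite{Sl}.

\begin{lemma}\label{L:power}
For r.i.\ spaces, \eqref{E:P} implies \eqref{E:power}. If $\sigma\notin\Cw$, then for Orlicz spaces \eqref{E:PR} implies \eqref{E:P}.
\end{lemma}

\begin{proof}
Let $g=\min(V^{-1/p},N^{2/p})\chi_{B(1)}$, so that $\|g\|_p^p=1+2\log N$. For $1/N\le V(x)\le1$,
$$
M_{X'}g(x)\ge\|g\|_{X',B(V(x))}\ge V(x)^{-1/p}\|\min(t^{-1/p},N^{1/p})\chi_{(0,1)}\|_{X'}.
$$
By \eqref{E:P}, the last norm stays bounded as $N\to\infty$. The Fatou property gives \eqref{E:power}.

Now let $X'=L^\Psi$, with the Luxemburg norm, and fix $u_0$ with $\Psi(u_0)>1$. Take $Q$ as in \eqref{E:conc} and $g=(\sigma/T(Q))^{1/p}\chi_Q$. By \eqref{E:PR}, $\av{(M_{X'}g)^p}Q\le A^p$ with $A$ independent of $t$. In particular $\|g\|_{X',Q}\le A$. For $\lambda>A$, the Calder\'on--Zygmund decomposition of $\Psi(g/\lambda)$ at height $1$ gives
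$$
|\{x\in Q:M_{X'}g\ge\lambda\}|\ge2^{-n}\int_{\{g>u_0\lambda\}}\Psi(g/\lambda).
$$
Integrate against $\lambda^{p-1}d\lambda$ and use \eqref{E:conc}. This yields
$$
c\int_{u_0}^{t^{1/p}/A}\Psi(u)u^{-p-1}\,du\le A^p.
$$
Letting $t\to\infty$ we obtain the $B_p$ condition, and hence \eqref{E:P}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $\sigma\in\Cw$, all four statements hold by Theorem~\ref{T:one}. So let $\sigma\notin\Cw$. By Lemma~\ref{L:power}, (i) and (iii) are equivalent, and they imply (ii). Put $B_j=B(2^j)$, $j\ge0$, and $f=\sigma^{1/p'}$.

Assume (ii). By Lemma~\ref{L:power} and Proposition~\ref{P:easy}, \eqref{E:H} is false. Thus $\sigma\in L^1$ and \eqref{E:RH} holds on local cubes. Let $w_j$ be the weight from Lemma~\ref{L:cube} for $B_j$, and put
$$
J_j=\int_0^\infty(f\chi_{B_j})^*(t)t^{-1/p}\,dt.
$$
Since $T(B_j)\le\|\sigma\|_1/|B_j|$, every r.i.\ space with \eqref{E:power} satisfies $\av{w_j}{B_j}\|f\|_{X,B_j}^p\ge cJ_j^p$. If $f\notin L^{p',1}$, we can choose $j_k$ with $J_{j_k}^p\ge4^k$, and then $\sum2^{-k}w_{j_k}$ contradicts (ii). This proves (iv).

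Assume the second alternative in (iv), and let $w$ be admissible. Testing \eqref{E:M} on one cube of positive $\sigma$-measure shows that the numbers $\alpha_j=w(B_j)|B_j|^{-p}$ are summable. Let $F_k=\{2^k<f\le2^{k+1}\}$, discarding null sets $F_k$. The numbers $c_k=2^k|F_k|^{1/p'}$ are summable because $f\in L^{p',1}$. Define
$$
u_{jk}=2^{k+1}\av w{B_j}^{1/p},\quad\gamma_{jk}=\frac{c_k|B_j|}{|F_k|},\quad\Psi(t)=t^{(\theta p')'}+\sum_{j,k}(u_{jk}t-\gamma_{jk})_+.
$$
Since
$$
\int_0^\infty(u_{jk}t-\gamma_{jk})_+\frac{dt}{t^{p+1}}=Cu_{jk}^p\gamma_{jk}^{1-p}=C\alpha_jc_k,
$$
$\Psi$ is a Young function in $B_p$. Its complementary function $A$ satisfies $A(u)\le Cu^{\theta p'}$ and $A(u_{jk})\le\gamma_{jk}$. Take $X=L^A$. The first bound and \eqref{E:apT} give \eqref{E:bump} on local cubes. The second gives
$$
\frac1{|B_j|}\int_{B_j}A\big(\av w{B_j}^{1/p}f\big)\le\sum_kc_k,
$$
which is \eqref{E:bump} on the cubes $B_j$. Every cube that is not local lies in some $B_j$ of comparable volume, so (i) follows.
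\end{proof}

\section{Proof of Theorem~\ref{T:PR}}

We keep the notation of the previous section. It remains to treat the case $I_j\to\infty$ without \eqref{E:power}. Let $\mathcal F_j=\{f_P:P\in\mathcal G_{j,s},\ 0\le s\le j\}$. For each $j$ this family is uniformly bounded. For a function $g$ on $S_l$, let $M^dg$ be its dyadic maximal function relative to $S_l$, and put
$$
M_fg(x)=\sup_{R\ni x}\int_0^1fg_R^*,
$$
where $R$ runs over dyadic subcubes of $S_l$. Clearly $M_fg\le\|f\|_\infty M^dg$.

\begin{lemma}\label{L:key}
Let $p\le2$ and $I_j\to\infty$. There is $\varepsilon=\varepsilon(n,p)\in(0,1)$ with the following property. Given $K\ge1$, there are arbitrarily large $i$, and $j>i$, such that for every sufficiently large $l$ some $f\in\{f_i\}\cup\mathcal F_j$ satisfies
\begin{equation}\label{E:key}
\int_{\{M_fg_l>KM^dg_l\}}(M_fg_l)^p\ge\varepsilon|S_l|.
\end{equation}
\end{lemma}

\begin{proof}
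We choose $\varepsilon$, $i$ and $j$ in Step 4, independently of $l$. Write $g=g_l$, normalize the measure so that $|S_l|=1$, and suppose that \eqref{E:key} fails for every $f$. Then
\begin{equation}\label{E:F}
F=\max(M^dg,M_{f_i}g,M_{f_j}g)\quad\text{satisfies}\quad\int F^p\le CK^p.
\end{equation}

\emph{Step 1: a packing estimate.} Let $H^r=\{x\in H_j:2^r<\sigma/\lambda_j\le2^{r+1}\}$, where $r$ runs over the finitely many integers with $|H^r|>0$. Put $t_r(P)=|H^r\cap P|/|P|$ and $t_r=t_r(S_j)$. Then $\sum2^rt_r\ge c$.

Let $E_k=\{2^k<g\le2^{k+1}\}$. For $0<t\le1$, let $\mathcal E(k,t)$ be the family of maximal dyadic $R\subset S_l$ with $|E_k\cap R|\ge t|R|/2$. These cubes cover $E_k$. Take $l$ so large that $|H_l|<\frac12\min t_r$. For $t\ge\min t_r$ they are then proper subcubes of $S_l$, so
\begin{equation}\label{E:dens}
t|R|/2\le|E_k\cap R|\le2^nt|R|.
\end{equation}

Fix $P\in\mathcal G_{j,s}$. A \emph{triple for $P$} is $(r,k,R)$ with $t_r(P)\ge t_r$ and $R\in\mathcal E(k,t_r(P))$. Its \emph{height} and \emph{mass} are
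$$
h=2^k2^{(r-s)/p'}t_r(P),\qquad m=2^{r-s}t_r(P)\,2^{kp}|E_k\cap R|.
$$
We have $M_{f_P}g\ge h/2$ on $R$. Also $2^{r-s}t_r(P)\le C$ by Lemma~\ref{L:glue}(b). Since $p\le2$, this and \eqref{E:dens} give
$$
m\le C\big(2^{r-s}t_r(P)\big)^{p-1}2^{kp}|E_k\cap R|\le Ch^p|R|.
$$
This is the only use of the assumption $p\le2$.

For a dyadic cube $U$ put $d_k=|E_k\cap U|/|U|$. Then
$$
\sum_r2^{(r-s)/p'}\chi_{(0,t_r(P))}\le Cf_P,\qquad\sum_k2^k\chi_{(0,d_k)}\le2g_U^*.
$$
Summing over the triples with $R\subset U$, we obtain
$$
\sum h|R|\le2|U|\sum_{r,k}2^k2^{(r-s)/p'}\min(t_r(P),d_k)\le C|U|\inf_UM_{f_P}g.
$$
Now let $\mathcal T$ be a set of triples for $P$. Suppose that a set $Z$ and a function $u\ge0$ satisfy $|Z\cap R|\ge|R|/2$ and $u\ge h$ on $R$, for every triple in $\mathcal T$. Apply the last estimate to the maximal cubes of those triples in $\mathcal T$ with $h>\lambda$. This bounds $\sum_{h>\lambda}h|R|$ by $C\int_{Z\cap\{u>\lambda\}}M_{f_P}g$. Integration against $\lambda^{p-2}d\lambda$ gives
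\begin{equation}\label{E:pack}
\sum_{\mathcal T}m\le C\int_Zu^{p-1}M_{f_P}g.
\end{equation}

\emph{Step 2: light triples.} Call a triple \emph{light} if $R\not\subset\{M^dg>h/(8K)\}$. The means of $g$ over $R$ and its ancestors are then at most $h/(8K)$. Hence $M^dg\le h/(4K)$ on half of $R$, and this half lies in $Z=\{M_{f_P}g>KM^dg\}$. By \eqref{E:pack} with $u=2M_{f_P}g$, the light triples for $P$ have total mass at most $C\varepsilon$.

Put $\eta=1/(2C_3)$, and fix $s\le j$ with $\eta2^s\ge1$. Call $P\in\mathcal G_{j,s}$ \emph{$r$-rich} if $t_r(P)\ge\eta2^st_r$. By Lemma~\ref{L:glue}(b), the $r$-rich cubes cover at least half of $H^r$. For such $P$, let $b(P,r)$ be the sum of $2^{kp}|E_k\cap R|$ over all $k,R$ for which $(r,k,R)$ is light. Multiply the preceding mass bound by $2^s|P|/|S_j|$ and sum over $P$. This gives
$$
\sum_r2^r\sum_{P\ r\text{-rich}}\frac{|H^r\cap P|}{|S_j|}\,b(P,r)\le C\varepsilon.
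$$
We can therefore select $r$-rich cubes $P_{s,r}$ with $\sum_r2^rt_r\,b(P_{s,r},r)\le C\varepsilon$.

The triples for $S_j$ have total mass $\sum_r2^rt_r\sum_k2^{kp}|E_k|\ge c_1>0$. Call such a triple $(r,k,R)$ \emph{$s$-bad} if more than half of $E_k\cap R$ is covered by cubes $R'$ for which $(r,k,R')$ is a light triple for $P_{s,r}$. By the choice of $P_{s,r}$, the $s$-bad triples have total mass at most $C\varepsilon$.

\emph{Step 3: the other triples.} Let $(r,k,R)$ be a triple for $S_j$, of height $h$, which is not $s$-bad. We claim that
\begin{equation}\label{E:alt}
M^dg\ge c2^{s/p}h/K\ \text{ on }R,\qquad\text{or}\qquad2^{s/p'}\int_0^{2^{-s}}g_R^*\ge ch/K.
\end{equation}
Put $t'=t_r(P_{s,r})\ge\eta2^st_r\ge t_r$. The cubes of $\mathcal E(k,t')$ which meet $R$ are contained in $R$, and those that are not light cover half of $E_k\cap R$. By \eqref{E:dens}, the latter have total measure at least $\tau|R|$, where $\tau=2^{-n-2}t_r/t'$. They lie in $\{M^dg>a\}$, where
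$$
a=\frac{2^{-s/p'}h}{8K}\cdot\frac{t'}{t_r}\ge\frac{\eta2^{s/p}h}{8K}.
$$
If $R\subset\{M^dg>a\}$, the first alternative holds. Otherwise the maximal dyadic cubes of this set which meet $R$ lie in $R$, and $g$ has mean greater than $a$ on each of them. Hence $\int_0^\tau g_R^*\ge a\tau=c2^{-s/p'}h/K$. Since $\tau\le2^{-s}/\eta$, the second alternative follows.

\emph{Step 4: conclusion.} For $s\ge1$ let $\kappa_s=2^{-s/p'}(f_i(2^{-s})-f_i(2^{1-s}))\ge0$, where $f_i=0$ on $[1,\infty)$. Then
$$
f_i(2t)\le\sum_s\kappa_s2^{s/p'}\chi_{(0,2^{-s})}(t)\le f_i(t).
$$
Consequently $\sum\kappa_s\ge cI_i$, and $\kappa_s=0$ unless $2^s\ge c4^i$. In particular, for large $i$, Steps 2 and 3 apply to all $s\le j$ with $\kappa_s>0$. Choose $j>i$ so that $\kappa:=\sum_{s\le j}\kappa_s\ge cI_i$.

By Chebyshev's inequality, the triples for $S_j$ with $\sum\{\kappa_s:s\le j,\ \text{the triple is $s$-bad}\}>\kappa/2$ have total mass at most $C\varepsilon$. Fix $\varepsilon$ so that this is at most $c_1/2$. For each remaining triple, either the first alternative in \eqref{E:alt} holds for some $s$ with $\kappa_s>0$, or we can sum the second with weights $\kappa_s$ to get $\int f_ig_R^*\ge cI_ih/K$. In both cases
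$$
F\ge Lh\ \text{ on }R,\qquad L=c\min(4^{i/p},I_i)/K.
$$
Now \eqref{E:pack} with $u=F/L$ and $Z=S_l$, together with \eqref{E:F}, gives $c_1/2\le CL^{1-p}K^p$. This is false if $i$ is large enough in terms of $K$.
\end{proof}

\begin{proposition}\label{P:hard}
If $p\le2$ and \eqref{E:H} holds, there is an admissible $w$ for which no r.i.\ space satisfies \eqref{E:bump} and \eqref{E:wPR}.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:easy} we may assume that $I_j\to\infty$. Starting from $K_1=1$, apply Lemma~\ref{L:key} with $K=K_m$ to obtain $i_m<j_m$, with $i_m>j_{m-1}$. Then choose $K_{m+1}\ge K_m$ so that $2f\le K_{m+1}$ for all $f\in\{f_{i_m}\}\cup\mathcal F_{j_m}$.

Split the indices $m$ into finite blocks of unbounded length. For each block choose one $l$ which is large enough for all $m$ in the block, and let $f^{(m)}$ be a function satisfying \eqref{E:key} with this $l$. If $f^{(m)}=f_P$ with $P\in\mathcal G_{j_m,s}$, set $s_{j_m}=s$. Set all other $s_j$ equal to $0$, and take $w$ from Lemma~\ref{L:glue}(c).

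Suppose that $X$ satisfies \eqref{E:bump} and \eqref{E:wPR}, and fix a block. Let $u_m$ be $M_{f^{(m)}}g_l$ multiplied by the indicator of the set in \eqref{E:key}. By \eqref{E:holder}, $u_m\le CM_{X'}g_l$. Wherever $u_m\ne0$ we have $K_mM^dg_l<u_m\le\frac12K_{m+1}M^dg_l$. The nonzero values $u_m(x)$ therefore grow geometrically in $m$, and $\sum u_m^p\le C(M_{X'}g_l)^p$. By \eqref{E:key} and \eqref{E:test}, the blocks have bounded length, a contradiction.
\end{proof}

We need two facts about a weight $\sigma$ which is a nonincreasing function of $|x|$. First, if $0\in5Q$, then $Q$ lies in a centered cube of comparable volume. If $0\notin5Q$, then $\sup_Q\sigma\le CT(Q)$, since $5Q$ contains a cube of side $\ell(Q)$ that is closer to the origin than any point of $Q$. By \eqref{E:apT}, \emph{for r.i.\ spaces and admissible $w$ it suffices to check \eqref{E:bump} on centered cubes.}

Second, if $Y$ is r.i.\ and $G\ge0$ is a nonincreasing function of $|x|$, then
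\begin{equation}\label{E:rad}
M_YG(x)\le CG(x/2)+C\|G\|_{Y,B(V(x))}.
\end{equation}
The first term controls the cubes $P\ni x$ with $\ell(P)\le|x|/2$. For the others, $G_P^*(t)\le G^*(4^{-n}V(x)t)$.

\begin{proof}[Proof of Theorem~\ref{T:PR}]
Both ``if'' parts follow from Theorem~\ref{T:one}. The rest of (a) follows from Proposition~\ref{P:hard}.

In (b), let $\sigma\notin A_\infty$. We claim that for every $N>1$ there is $\tau$ with
\begin{equation}\label{E:half}
\sigma(B(\tau/N))>\tfrac12\sigma(B(\tau)).
\end{equation}
Otherwise, for some $N$, we would have $\sigma(B(v))\le\sigma(B(Nv))\le2Nv\sigma^*(v)$ for all $v$, and so $\sigma\in A_1$. Since $T=\av\sigma{B(\tau)}$ on $B(\tau)$, H\"older's inequality and \eqref{E:half} show that $\sigma\notin\Cw$. Thus \eqref{E:H} holds.

Take $w$ from Proposition~\ref{P:hard} if $p\le2$, and from Proposition~\ref{P:easy} if $p>2$. Suppose that a Banach function space $X$ satisfies \eqref{E:bump} and \eqref{E:PR}. Define an r.i.\ space $Y$ by
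$$
\|u\|_Y=\int_0^1u^*+\sup_{\tau>0}\av w{B(\tau)}^{1/p}\int_0^1\sigma^*(\tau t)^{1/p'}u^*(t)\,dt.
$$
This norm is finite on bounded functions by \eqref{E:ap}. By duality, $Y'$ satisfies \eqref{E:bump} on centered cubes, and hence on all cubes.

Let $G=\sigma^{1/p}\chi_B$, where $B$ is a centered cube. H\"older's inequality for $X$ and $X'$ on $B(1)$, together with \eqref{E:bump}, gives
$$
\|G\|_{Y,B(V(x))}\le MG(x)+C\|G\|_{X',B(V(x))}.
$$
By \eqref{E:rad} and \eqref{E:PR}, it follows that
\begin{equation}\label{E:cent}
\int_B(M_YG)^p\le C\sigma(B).
\end{equation}
By the first fact above, $Y'$ satisfies \eqref{E:wPR} on all cubes. For $p\le2$ this is already a contradiction.

If $p>2$, then $t\sigma^*(t)$ is nondecreasing, and we argue as in \cite{Sl}. For $B=B(\tau)$ and $v<\tau$,
$$
\|G\|_{Y,B(v)}^p\ge N^{-1}\sigma^*(v/N)\,\|t^{-1/p}\chi_{(1/N,1)}\|_Y^p.
$$
Integrate over $v\in(0,\tau)$, with $\tau$ as in \eqref{E:half}. By \eqref{E:cent}, the last norm is bounded independently of $N$. So $Y'$ also satisfies \eqref{E:power}, contrary to Proposition~\ref{P:easy}.
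\end{proof}

\section{Proof of Theorem~\ref{T:sharp}}

\begin{proof}[Proof of part (a)]
For $r\ge1$ put $k_r=n4^r$, $B_r=B(2^{-k_r})$ and $a_r=r^{-2}2^{k_r}$. Let
$$
\sigma=1+\sum_{r\ge1}a_r\chi_{B_r}.
$$
Then $T$ is finite and $\sigma\notin L^\theta_{\rm loc}$ for $\theta>1$, so $\sigma\notin\Cw$. The $a_r$ grow geometrically, and the differences $k_r-k_q$, $r\ne q$, are all distinct.

Let $w$ be admissible. By Lemma~\ref{L:cube} we may enlarge $w$ so that $w(B(1))>0$. Put $\omega_j=2^{jp}w(B(2^{-j}))$ for $j\ge0$. Since $\sigma(B_r)\ge1/r$, testing \eqref{E:M} on $\chi_{B_r}$ gives
\begin{equation}\label{E:omega}
\sum_{j\le k_r}\omega_j\le Cr^{p-1}.
\end{equation}
Define $\|u\|_Y=\int_0^1u^*+\sup_{j\ge0}L_j(u)$, where
$$
L_j(u)=\omega_j^{1/p}2^{-j/p'}\sum_{r:\,k_r\ge j}a_r^{1/p'}\int_0^{2^{j-k_r}}u^*.
$$
By \eqref{E:omega} this is finite on bounded functions, so $Y$ is an r.i.\ space. We take $X=Y'$.

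On $B=B(2^{-j})$ we have $\av wB^{1/p}=\omega_j^{1/p}2^{-j/p'}$ and
$$
\sigma^{1/p'}\le\av\sigma B^{1/p'}+\sum_{k_r\ge j}a_r^{1/p'}\chi_{B_r}.
$$
So \eqref{E:bump} holds on these cubes, by \eqref{E:ap} and duality. For $\tau>1$ we have $\av w{B(\tau)}\le C$ and $\|\sigma^{1/p'}\|_{X,B(\tau)}\le\|\sigma^{1/p'}\|_{X,B(1)}<\infty$. Hence \eqref{E:bump} holds on all cubes.

Next we prove that, for every set $J$ of positive integers,
\begin{equation}\label{E:GJ}
\|M_YG\|_p^p\le C\sum_{q\in J}q^{-2},\qquad\text{where }G=\sum_{q\in J}a_q^{1/p}\chi_{B_q}.
\end{equation}
Since $\|G\|_p^p\le C\sum_Jq^{-2}$, it suffices, by \eqref{E:rad} and Hardy's inequality, to estimate
$$
\sum_{j\ge0}\sum_{k\in\mathbb Z}2^{-k}L_j\big(G^*_{B(2^{-k})}\big)^p.
$$
For $p>2$ we have $2^{a/p'+b/p-\max(a,b)}\le2^{-|a-b|/p}$. Taking $a=k_r-j$ and $b=k_q-k$, we get
$$
2^{-k/p}L_j\big(G^*_{B(2^{-k})}\big)\le\omega_j^{1/p}\sum_{k_r\ge j}\sum_{q\in J}r^{-2/p'}q^{-2/p}\,2^{-|k_r-k_q+k-j|/p}.
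$$
By Young's inequality and the distinctness of the differences, the sum over $k$ of the $p$-th powers is at most
$$
C\omega_j\Big(\sum_{q\in J,\,k_q\ge j}q^{-2}\Big)^p+C\omega_j\sum_{k_r\ge j}r^{-2(p-1)}\sum_{q\in J}q^{-2}.
$$
The first term is at most $C\omega_j\sum_{q\in J,\,k_q\ge j}q^{-2}q^{1-p}$. Summing over $j$, and using \eqref{E:omega} and $\sum r^{1-p}<\infty$, we obtain \eqref{E:GJ}.

Let $\phi$ be the fundamental function of $Y$. The case $J=\{1\}$ shows that $\int_0^1\phi(t)^pt^{-2}\,dt<\infty$. Since $M_Y\chi_E\le\phi(M\chi_E)$, the weak type inequality then gives
\begin{equation}\label{E:ind}
\|M_Y\chi_E\|_p^p\le C|E|\qquad\text{for every measurable }E.
\end{equation}

Fix a cube $Q$, and put $B_0=\Rn$, $a_0=1$. Then $\sigma^{1/p}\chi_Q\le\sum_{q\ge0}a_q^{1/p}\chi_{B_q\cap Q}$. For at most one $q$ does $Q$ meet $B_q$ but not $B_{q+1}$, and \eqref{E:ind} handles that term. For the other nonzero terms, $|B_q\cap Q|\ge c\min(|B_q|,|Q|)$. Those with $|B_q|\ge|Q|$ add up to at most $C\av\sigma Q^{1/p}\chi_Q$, and \eqref{E:ind} applies again. Those with $|B_q|<|Q|$ form a set $J$ with $\sum_Jq^{-2}\le C\sigma(Q)$, and \eqref{E:GJ} applies. This proves \eqref{E:PR}.
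\end{proof}

\begin{proof}[Proof of part (b)]
Fix $x_0$ with $|x_0|=2$, write $\varrho=|x-x_0|$, and let
$$
\sigma=1+\varrho^{-n}(2+\log(1/\varrho))^{-2}\chi_{\{\varrho<1\}}.
$$
Again $\sigma\notin\Cw$. For $j\ge1$, the cube $U_j=\{\varrho\le2^{-j}\}$ has $\sigma(U_j)\approx1/j$. Given an admissible $w$, put $\alpha_0=1$ and $\alpha_j=2^{-j}+\av w{U_j}\av\sigma{U_j}^{p-1}$. Testing \eqref{E:M} on $\chi_{U_{2m}}$ gives
\begin{equation}\label{E:alpha}
\sum_{m\le j\le2m}\alpha_j\le C\qquad(m\ge1).
\end{equation}
Let $\Omega_0=\{|y|\le16\}$ and $\Omega_j=\{2^{j+1}\le|y|\le2^{j+4}\}$ for $j\ge1$. The function $\beta=\sum\alpha_j\chi_{\Omega_j}$ is bounded. On $\Omega_j$ it lies between $\alpha_j$ and $\tilde\alpha_j=\sum_{|i-j|\le3}\alpha_i$. Define
$$
\|u\|_Y=\int_0^1u^*+\|u\|_{L^p(\beta)},\qquad X=Y'.
$$

Call a cube $P$ \emph{near} if $x_0\in3P$. On any other cube $\sigma$ is comparable to a constant, so \eqref{E:PR} holds there, and \eqref{E:bump} follows from \eqref{E:ap}. For near $P$, put $j(P)=0$ if $\ell(P)>1/4$. Otherwise define $j=j(P)$ by $2^{-j-1}<2\ell(P)\le2^{-j}$, so that $P\subset U_j$. In both cases $\ell(P)^{-1}P\subset\Omega_{j(P)}$. Hence
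$$
\av wP\|\sigma^{1/p'}\|_{X,P}^p\le\alpha_{j(P)}^{-1}\av wP\av\sigma P^{p-1}\le C,
$$
which proves \eqref{E:bump}.

Let $Q$ be near, $G=\sigma^{1/p}\chi_Q$ and $j_0=\max(1,j(Q))$. Let $x\in P\cap Q$. Then $\|G\|_{Y,P}^p$ is at most $C\sigma(x)$ if $P$ is not near, and at most $C\av\sigma Q$ if $j(P)<j_0$. If $j=j(P)\ge j_0$, it is at most
$$
C\,MG(x)^p+C\tilde\alpha_j\chi_{U_j}(x)\,\sigma(Q\cap U_j)/|U_j|.
$$
Therefore
$$
\int_Q(M_YG)^p\le C\sigma(Q)+C\sum_{j\ge j_0}\tilde\alpha_j\,\sigma(Q\cap U_j).
$$
Let $k_*\le\infty$ be the supremum of the $k$ for which $Q$ meets $U_k$; we may assume that $k_*\ge j_0$. For $j_0\le k\le k_*$, the cube $Q$ contains a cube of side $c2^{-k}$ on which $\varrho\approx2^{-k}$. Thus
$$
\sigma(Q\cap U_j)\le C\sum_{j\le k\le k_*}k^{-2}\le C\frac{j_0}j\sum_{j_0\le k\le k_*}k^{-2}\le C\frac{j_0}j\,\sigma(Q).
$$
By \eqref{E:alpha}, $\sum_{j\ge j_0}\tilde\alpha_j/j\le C/j_0$, and \eqref{E:PR} follows.
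\end{proof}

\end{document}
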